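# Exact stability threshold of flow-induced gapless Fermi superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically when a three-dimensional Fermi superfluid in uniform flow becomes dynamically unstable in the generalized random-phase approximation (GRPA). For every gapless state at zero temperature, and every superfluid state at nonzero temperature, long-wavelength stability in all directions is decided by the sign of the stiffness $K=(\partial j/\partial v)_\mu$ at fixed chemical potential. At zero temperature we obtain $K$ in closed form and prove that it decreases strictly with the flow velocity at every coupling. The instability velocity, previously found numerically for waves along the flow, is therefore the unique root of an explicit equation. A gapless window free of long-wavelength instabilities exists if and only if the pair-breaking velocity is below the sound velocity, and it closes quadratically where the two meet. For sufficiently weak but finite coupling, we prove that the entire window is stable at all wave vectors.

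PACS numbers: 03.75.Kk, 03.75.Ss, 67.85.De

## I. INTRODUCTION

Ultracold Fermi gases allow the breakdown of superflow to be followed from the Bardeen-Cooper-Schrieffer (BCS) regime to Bose-Einstein condensation (BEC) [1]. Landau's criterion [2] gives the sound velocity $c_0$ as the limit on the BEC side and the pair-breaking velocity $v_{\rm pb}$ on the BCS side [3]. Pair breaking, however, only fills a pocket of negative-energy quasiparticle states. The order parameter survives up to a larger velocity $v_{\rm pb}^*$. The thermodynamics of this gapless state has been studied for superconductors [4], $^3$He [5], the BCS-BEC crossover [6] and neutron matter [7].

Yamamura and Yamamoto [8] examined its dynamics by solving the GRPA numerically at $T=0$, for wave vectors parallel to the flow. They found that a second collective mode starts to grow at a velocity $v_{\rm di}$ slightly above $v_{\rm pb}$. This happens before the stiffness at fixed density changes sign, at $\bar v$. They concluded that the instability is not tied to the sign of a second derivative of the free energy.

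Hydrodynamics suggests otherwise. Thermodynamic inequalities for moving superfluids were derived in Refs. [9,10]. Goutéraux, Mefford and Sottovia [11] showed that a collinear mode of dissipative two-fluid hydrodynamics becomes unstable when the grand-canonical stiffness vanishes. That argument assumes local equilibrium and a gradient expansion. It does not apply to the collisionless GRPA, whose response contains Landau damping at leading order, and it says nothing about finite wavelengths.

In this paper we establish three results within the GRPA.

1. At any coupling, a gapless state at $T=0$, or any flowing superfluid state at $T>0$, has no growing long-wavelength mode if $K=(\partial j/\partial v)_\mu>0$. It has one if $K<0$. The instability of Ref. [8] is thus thermodynamic after all.
2. At $T=0$, $K$ is given by Eq. (7) and is strictly decreasing on the whole gapless branch. This fixes the long-wavelength stability diagram throughout the crossover.
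3. For sufficiently weak coupling, no mode of any wavelength or direction grows before $K$ vanishes. At stronger coupling, a window stable at all wave vectors exists under a stated condition on the spectrum of the gas at rest.

Section II treats the mean-field state and its stiffness. Section III analyzes the fluctuations, and Sec. IV summarizes the results and their limits. The finite-wavelength estimates are in the appendices. We set $\hbar=k_{\rm B}=m=1$ and write $\int_{\mathbf k}=\int d^3k/(2\pi)^3$.

## II. MEAN-FIELD ANALYSIS

### A. Self-consistent equations

We consider a balanced gas with contact coupling $g$, where $1/g=1/4\pi a_s-\int_{\mathbf k}k^{-2}$. The pairs carry momentum $2\mathbf v$, directed along $z$. The Nambu Hamiltonian is $\xi\tau_3+\Delta\tau_1+\mathbf k\cdot\mathbf v$, with $\xi=k^2/2-\tilde\mu$ and $\tilde\mu=\mu-v^2/2$. Its bands are $\epsilon_{\mathbf k\sigma}=\mathbf k\cdot\mathbf v+\sigma E$, where $E=\sqrt{\xi^2+\Delta^2}$ and $\sigma=\pm$. Up to a constant, the grand potential per volume is

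$$
\Omega=-\frac{\Delta^2}{g}+\int_{\mathbf k}\Big(\xi-T\sum_{\omega_m}\ln D\Big),\qquad D=E^2-z^2,\quad z=i\omega_m-\mathbf k\cdot\mathbf v . \tag{1}
$$

The gap equation is $\Omega_\Delta=0$, the density is $n=-\Omega_\mu$, and the current is $j=\Omega_v$. With $\Delta>0$ following the gap equation, we define

$$
K=(\partial j/\partial v)_{\mu,T},\qquad n_s=j/v. \tag{2}
$$

For the rest of this section $T=0$. Put $p=\Delta/v$ and $\kappa^2=2\mu-p^2$. Then

$$
k^2v^2-E^2=v^2\kappa^2-(\xi-v^2)^2. \tag{3}
$$

The state is gapless when $\kappa^2>0$, and the pocket then lies in the shell $|\xi-v^2|\le v\kappa$. Its boundary $\epsilon_{\mathbf k+}=0$ is a smooth surface of spherical topology. Indeed, $\nabla\epsilon_{\mathbf k+}=\mathbf k\xi/E+\mathbf v$ can vanish only on the axis, where the roots of Eq. (3) are simple.

Angular integration gives

$$
-\frac{\pi}{a_s}=\int_0^\infty\! dk\Big[\frac{k^2}{\max(E,kv)}-2\Big],\quad
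2\pi^2n=\int_0^\infty\! k^2dk\Big[1-\frac{\xi}{\max(E,kv)}\Big],\quad
n_s=n-\frac{\kappa^3}{3\pi^2}. \tag{4}
$$

The last relation follows from $j=nv+2\int_{\mathbf k}k_z\Theta(-\epsilon_{\mathbf k+})$ and Eq. (3). The normal fraction of this state is also studied in Ref. [7].

### B. Stiffness of the gapless superfluid

Outside the shell we substitute $\lambda=E^2/k^2v^2$. On the two branches, $\xi=v^2\lambda\pm v\kappa_\lambda$ and $|dk|/k=v\,d\lambda/2\kappa_\lambda$. Here and below

$$
\kappa_\lambda^2=v^2\lambda^2+2\tilde\mu\lambda-p^2,\qquad
U_l=\int_1^\infty\frac{\lambda^{l-3/2}}{\kappa_\lambda}\,d\lambda,\qquad
B_l=v^2U_l+2\kappa, \tag{5}
$$

with $l=0,1$. Note that $\kappa_1=\kappa$ and $U_1>U_0>0$. Differentiating Eq. (4) at fixed $a_s$, we find

$$
\begin{aligned}
U_0\,\Delta\, d\Delta&=v^2U_1\,d\tilde\mu-2\kappa v\,dv,\\
2\pi^2dn&=U_1\Delta\, d\Delta+(p^2U_0+2\kappa)\,d\tilde\mu+2\kappa v\,dv .
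\end{aligned} \tag{6}
$$

At fixed $\mu$ we have $d\tilde\mu=-v\,dv$. This gives $2\pi^2\partial_vn=-v(p^2U_0+B_1U_1/U_0)<0$ and $v\kappa\,\partial_v\kappa=p^2+B_1/U_0$. Hence

$$
\boxed{K=n-\frac{1}{2\pi^2}\Big(\frac23\kappa^3+p^2B_0+\frac{B_1^2}{U_0}\Big).} \tag{7}
$$

At $v=v_{\rm pb}$, where $\kappa=0$, this equals $n-v^2\partial_\mu n=n(1-v_{\rm pb}^2/c_0^2)$.

We next follow the gapless branch at fixed density. Equation (6) with $dn=0$ gives

$$
\frac{d\tilde\mu}{dv}=\frac{2\kappa v(U_1-U_0)}{v^2U_1^2+p^2U_0^2+2\kappa U_0}>0,\qquad \frac{d\Delta}{dv}<0 .
$$

The three variables $X=v^2,\ 2\tilde\mu,\ -p^2$ therefore all increase with $v$. We show that the bracket in Eq. (7) increases with each of them separately.

For these variables $\partial_X\kappa_\lambda^2=\lambda^2,\lambda,1$, respectively, so $\kappa$ increases and $U_0$ decreases. Integrating the derivatives of $\lambda^{\pm1/2}/\kappa_\lambda$ gives two identities,

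$$
\frac2\kappa=\int_1^\infty\frac{v^2\lambda^{3/2}+p^2\lambda^{-1/2}}{\kappa_\lambda^3}d\lambda
=U_0+\int_1^\infty\frac{2v^2\lambda+2\tilde\mu}{\lambda^{1/2}\kappa_\lambda^3}d\lambda . \tag{8}
$$

The first shows that $\partial_XB_l\ge1/\kappa-\frac12v^2\int\lambda^{3/2}\kappa_\lambda^{-3}d\lambda>0$. The only negative contribution is then $-B_0$, which comes from the prefactor $p^2$ when $X=-p^2$. Since $2v^2\lambda+2\tilde\mu\ge v^2+2\mu>v^2$, the second identity gives in that case

$$
2\partial_XB_1=\frac2\kappa-v^2\int_1^\infty\frac{d\lambda}{\lambda^{1/2}\kappa_\lambda^{3}}>U_0 .
$$

Thus $\partial_X(B_1^2/U_0)>B_1>B_0$. We conclude that **$K$ decreases strictly on $v_{\rm pb}<v<v_{\rm pb}^*$ at every coupling.**

The stiffness considered in Ref. [8] is

$$
\Big(\frac{\partial j}{\partial v}\Big)_n=K+\frac{(\partial_vn)_\mu^2}{(\partial_\mu n)_v}>K. \tag{9}
$$

It must become negative somewhere, because $j$ vanishes at $v_{\rm pb}^*$. Consequently, if $v_{\rm pb}<c_0$, then $K$ has exactly one zero. We call it $v_{\rm di}$, anticipating Sec. III, and it obeys $v_{\rm pb}<v_{\rm di}<\bar v$. If $v_{\rm pb}\ge c_0$, then $K<0$ in every gapless state.

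Two limits are explicit. Near the onset, $U_l$ changes by $-2\kappa/(p^2+v^2)+O(\kappa^2)$, and $\kappa^2\simeq2(p^2+v^2)(v/v_{\rm pb}-1)$. As $v_{\rm pb}\to c_0$, Eq. (7) therefore gives

$$
\frac{v_{\rm di}-v_{\rm pb}}{v_{\rm pb}}\simeq
\frac{k_{\rm F}^6\,(p^2+v^2)}{18\,(p^2+v^2U_1/U_0)^4}\Big(1-\frac{v^2}{c_0^2}\Big)^2\bigg|_{v=v_{\rm pb}} . \tag{10}
$$

In the BCS limit, put $y=\kappa/\sqrt{2\mu}$. Then $U_0\to2/[k_{\rm F}(1+y)]$, and Eqs. (6) and (7) reduce to

$$
K/n=2-(1+y)^3,\qquad v/v_{\rm pb}=e^y/(1+y). \tag{11}
$$

The zero is at $y_c=2^{1/3}-1$, where $v\approx1.03\,v_{\rm pb}$. In this limit it merges with the classical current maximum [4].

## III. LINEAR STABILITY ANALYSIS

Unless stated otherwise, the state is either gapless at $T=0$ or any solution with $\Delta,v>0$ at $T>0$.

### A. Generalized random-phase approximation

Let subscripts $\pm$ refer to $\mathbf k_\pm=\mathbf k\pm\mathbf q/2$. Write $\epsilon=\epsilon_{\mathbf k_+\sigma}$ and $\epsilon'=\epsilon_{\mathbf k_-\sigma'}$, and let $f$ be the Fermi function. Up to a factor $-g$ and a sign convention for $M$, the amplitude-phase matrix of Ref. [8] is

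$$
\Gamma(\mathbf q,\omega)=\begin{pmatrix}A&M\\M&P\end{pmatrix}
=-\frac1g-\frac12\int_{\mathbf k}\sum_{\sigma\sigma'}L\,\frac{\epsilon-\epsilon'}{\epsilon-\epsilon'-\omega}\,\mathbf m\mathbf m^{\rm T},
\qquad L=\frac{f(\epsilon')-f(\epsilon)}{\epsilon-\epsilon'}\ge0 . \tag{12}
$$

The real vector $\mathbf m=\langle\mathbf k_+\sigma|(\tau_1,-i\tau_2)|\mathbf k_-\sigma'\rangle$ satisfies $\frac12\sum_{\sigma\sigma'}\mathbf m\mathbf m^{\rm T}=1$. A *growing mode* is a zero of $\det\Gamma$ with $\operatorname{Im}\omega>0$. By the symmetry $(\mathbf q,\omega)\to(-\mathbf q,-\omega^*)$, we may take the angle $\theta$ between $\mathbf q$ and $\mathbf v$ to lie in $[0,\pi/2]$.

Define $\langle O\rangle=T\sum_{\omega_m}\int_{\mathbf k}O/D_+D_-$. In this notation the bubble in Eq. (12) has diagonal numerators $z_+z_--\xi_+\xi_-\pm\Delta^2$ and off-diagonal numerator $z_+\xi_--z_-\xi_+$. The gap equation reads $-1/g=\langle D_++D_-\rangle/2$. With $d=\xi_+-\xi_-=\mathbf k\cdot\mathbf q$ and $w=z_+-z_-=\omega-\mathbf q\cdot\mathbf v$, we obtain

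$$
P=\tfrac12\langle d^2-w^2\rangle,\qquad A=P+2\Delta^2\langle1\rangle,\qquad M=\langle w\bar\xi-d\bar z\rangle . \tag{13}
$$

Bars denote the mean of the $\pm$ values. At rest and $T=0$, this form of $P$ appears in Ref. [3]. For $O$ affine in $\bar z$, the frequency sum is

$$
\langle O\rangle=-\int_{\mathbf k}\sum_{\sigma\sigma'}\frac{\sigma\sigma'L}{4E_+E_-}\,\frac{\epsilon-\epsilon'}{\epsilon-\epsilon'-\omega}\,O\Big|_{\bar z=(\sigma E_++\sigma'E_-)/2}. \tag{14}
$$

We rescale the matrix to $\tilde\Gamma=2J\Gamma J$, with $J={\rm diag}(1,-2\Delta/q)$. Its Schur complement is

$$
F(\mathbf q,\omega)=\frac{8\Delta^2}{q^2}\Big(P-\frac{M^2}{A}\Big),\qquad F_0(\mathbf q)=F(\mathbf q,0).
$$

By Eqs. (13) and (14), the static $\tilde\Gamma$ is smooth in $(q,\theta)$ near $q=0$. At $T=0$ this follows from the regularity of the Fermi surface and the representation

$$
L=\int_0^1dt\;\delta\big(t\epsilon+(1-t)\epsilon'\big). \tag{15}
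$$

To identify the limit, we differentiate Eq. (1). With $\langle\cdot\rangle_0$ denoting the static value at $q\to0$,

$$
\Omega_{\Delta\Delta}=4\Delta^2\langle1\rangle_0,\quad
\Omega_{\Delta v_i}=4\Delta\langle v_i\xi+k_iz\rangle_0,\quad
\Omega_{v_iv_l}=4\Delta^2\langle k_ik_l-v_iv_l\rangle_0 . \tag{16}
$$

The last equality uses $(\partial_{k_i}\partial_{k_l}-\partial_{v_i}\partial_{v_l})\ln D=4\Delta^2(k_ik_l-v_iv_l)/D^2$. The total $\mathbf k$ derivative drops out because the integrand of Eq. (1) decays as $k^{-2}$. The limit $T\to0$ may be taken since the Fermi surface is regular.

Comparing Eqs. (13) and (16), we see that $\tilde\Gamma(\mathbf q,0)$ tends to the Hessian of $\Omega$ in the variables $(\Delta,\hat{\mathbf q}\cdot\mathbf v)$. By rotational invariance,

$$
F_0\to K\cos^2\theta+n_s\sin^2\theta\qquad(q\to0), \tag{17}
$$

uniformly in $\theta$.

Both $\Omega_{\Delta\Delta}$ and $n_s=4\Delta^2\langle k_x^2\rangle_0$ are positive. To see this, put $s=\mathbf k\cdot\mathbf v$, so that

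$$
T\sum_{\omega_m}D^{-2}=-\frac{\partial}{\partial E^2}\,\frac{f(s-E)-f(s+E)}{2E}.
$$

The integral of the numerator over $|s|\le s_1$ vanishes at $E=0$. Its $E$ derivative, $2[f(E-s_1)-f(E+s_1)]$, is nonincreasing. Its ratio to $E$ is therefore nonincreasing, and strictly decreasing at large $E$. At fixed $k$, the weights $1$ and $k^2-k_z^2$ are positive superpositions of such windows in $s$, which proves the claim. In particular, $A(\mathbf q,0)>0$ for small $q$.

### B. Dynamical instability

Fix $\mathbf q$ with $\Gamma(\mathbf q,0)$ finite and $A(\mathbf q,0)>0$, and put $u=\omega/q$. Equation (12) becomes

$$
\tilde\Gamma(u)=\tilde\Gamma(0)-u\int\frac{d\nu(x)}{x-u}. \tag{18}
$$

Here $\nu$ is the distribution of $x=(\epsilon-\epsilon')/q$ with the positive semidefinite weight $L\,(J\mathbf m)(J\mathbf m)^{\rm T}$. It has no atom at $x=0$, so $F(i\eta)\to F_0$ as $\eta\downarrow0$.

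For $\operatorname{Im}u>0$, the function $-A(u)/u$ has positive imaginary part, so $A(u)\ne0$. Set $\phi=(-\tilde\Gamma_{12}/\tilde\Gamma_{11},1)^{\rm T}$, evaluated at $u$. Then $F(u)=\phi^\dagger\tilde\Gamma(u)\phi$, whereas $\phi^\dagger\tilde\Gamma(0)\phi\ge F_0$. The analytic function $\Phi(u)=[F_0-F(u)]/u$ therefore obeys

$$
\operatorname{Im}\Phi(u)\ge\int\frac{\operatorname{Im}u}{|x-u|^2}\,\phi^\dagger d\nu(x)\,\phi>0 . \tag{19}
$$

Growing modes are exactly the fixed points of $G(u)=F_0/\Phi(u)$ in the upper half-plane.

If $F_0\ge0$, there are none. This is a version of Thouless's stability theorem [12]. If $F_0<0$, then $G$ maps the upper half-plane into itself, and

$$
G(i\eta)/i\eta=F_0/[F_0-F(i\eta)]\to\infty\qquad(\eta\downarrow0). \tag{20}
$$

Thus $G$ is not the identity, and Schwarz's lemma allows at most one growing mode.

A negative $F_0$ need not produce growth, as a supersonic gapped superfluid at $T=0$ shows. We need a lower bound on the Landau damping. Given $\theta_c\in(0,\pi/2)$, we claim that there are $\gamma,r>0$ such that

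$$
d\nu(x)\ge\gamma\,dx\quad\text{as a matrix, for }|x|\le2r, \tag{21}
$$

for all small $q$ and all $\theta$ near $\theta_c$.

Keep only $\sigma=\sigma'=+$. At $q=0$ and $\theta=\theta_c$ we have $x=\hat{\mathbf q}\cdot\mathbf k\,\xi/E+v\cos\theta_c$ and $J\mathbf m=(\Delta/E)(1,\Delta\,\hat{\mathbf q}\cdot\mathbf k/E)$. At a zero of $x$, therefore,

$$
J\mathbf m\propto(1,\,-\Delta v\cos\theta_c/\xi).
$$

We look for two points where $x$ changes sign and $\xi$ takes different values.

- At $T=0$, $x$ is analytic on the closed Fermi surface and takes both signs. It changes sign at infinitely many points, since a finite set cannot separate a sphere. A given $\xi$ fixes $k$, $\mathbf k\cdot\mathbf v$ and $\hat{\mathbf q}\cdot\mathbf k$, so it accounts for at most two of them.
- At $T>0$, the weight $L$ is positive everywhere, and $x$ changes sign on every line parallel to $\hat{\mathbf q}$. Arbitrarily large $\xi$ occur.

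In both cases there are two sign changes with linearly independent vectors $J\mathbf m$. In a small coordinate neighborhood of each, take a tube of parallel segments along which $x$ passes from below $-2r$ to above $2r$. Since $x$ has bounded slope, the part of the tube with $x$ in an interval $I\subset[-2r,2r]$ has weight at least a constant times $|I|$. Adding the two tubes gives Eq. (21). The construction survives small $C^1$ changes of $x$ and of the surfaces in Eq. (15), so it is uniform as claimed.

Equations (19) and (21), with $|\phi|\ge1$, give $\operatorname{Im}\Phi\ge\gamma$ in the upper half-disk $|u|<r$. If $0<-F_0<\gamma r/2$, then $G$ maps this half-disk into $|u|<r/2$.

We now use the Denjoy-Wolff theorem [13]. It states that the iterates of a holomorphic self-map without a fixed point converge to a boundary point $u_0$. If $u_0$ is finite, the map has angular limit $u_0$ there and angular derivative at most one.

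Suppose that $G$ has no fixed point. Then $|u_0|\le r/2$. The inequality $\operatorname{Im}G\ge\gamma|G|^2/|F_0|$ forces $u_0=0$, which contradicts Eq. (20). A growing mode therefore exists. Combining this with Eq. (17), we obtain the criterion:

**If $K>0$, no mode grows at sufficiently small $q$ in any direction. If $K<0$, define $\theta_c$ by**

$$
\tan^2\theta_c=-K/n_s. \tag{22}
$$

**Every direction just inside this cone has exactly one growing mode at all sufficiently small $q$. Every direction outside it has none at sufficiently small $q$.**

Together with Sec. II B, this settles the long-wavelength diagram at $T=0$. For $v_{\rm pb}<c_0$, the gapless state is stable for $v<v_{\rm di}$ and unstable on all of $v_{\rm di}<v<v_{\rm pb}^*$. For $v_{\rm pb}\ge c_0$, it is unstable from its onset, where Eq. (22) becomes the Cherenkov condition $\cos\theta_c=c_0/v_{\rm pb}$.

### C. Second collective mode

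It remains to identify $v_{\rm di}$ with the threshold for $\mathbf q\parallel\mathbf v$ studied in Ref. [8]. Take $T=0$ and let $q\to0$ at fixed $u$, with $\operatorname{Im}u>0$. Equation (14) becomes

$$
\langle O\rangle=\int_{\mathbf k}\Big[\frac{\Theta(E-|\mathbf k\cdot\mathbf v|)}{4E^3}O|_{\bar z=0}-\sum_\sigma\frac{\delta(\epsilon_{\mathbf k\sigma})}{4E^2}\frac{x}{x-u}O|_{\bar z=\sigma E}\Big].
$$

On the Fermi surfaces, $k_z=-\sigma E/v$, $x=v-\xi/v$, and $\int_{\mathbf k}\delta(\epsilon_{\mathbf k\sigma})=\int d\xi/4\pi^2v$. Put $\xi_u=v(v-u)$ and define the following elementary integrals over $|\xi-v^2|\le v\kappa$:

$$
Z_l=\int\frac{\xi^l\,d\xi}{E^2},\qquad \Lambda(u)=u\int\frac{d\xi}{E^2(\xi_u-\xi)} .
$$

Substitution in Eq. (13) gives the dispersion relation $F(u)=0$, where

$$
\begin{aligned}
2\pi^2F(u)={}&2\pi^2n_s-p^2\big[2\kappa+(v-u)^2U_0+\Delta^2\Lambda-u\xi_uZ_0-uZ_1\big]\\
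&-\frac{\big[2\kappa+\xi_uU_1+\Delta^2\Lambda-uZ_1\big]^2}{U_0-v^2\Lambda}.
\end{aligned} \tag{23}
$$

This function continues analytically through $u=0$, where $F(0)=K$. Since $\operatorname{Im}\Lambda'(0)=\pi/(\Delta^2+v^4)$, near threshold there is a root

$$
\frac{\omega}{q}=-\frac{K}{F'(0)}+O(K^2),\qquad
\operatorname{Im}F'(0)=-\frac{(p^2+B_1/U_0)^2}{2\pi(p^2+v^2)}<0 . \tag{24}
$$

It is Landau damped for $K>0$ and grows for $K<0$. By Hurwitz's theorem, the growing root persists at small nonzero $q$. As there is at most one growing mode, this is the second collective mode of Ref. [8].

### D. Finite wavelengths

By Sec. III B, no mode grows at a wave vector where $\Gamma(\mathbf q,0)$ is positive definite. In Appendices A and B we prove two statements at $T=0$.

**(a)** There is a finite $C_0$ such that, for $1/k_{\rm F}a_s<-C_0$, the matrix $\Gamma(\mathbf q,0)$ is positive definite for every $\mathbf q\ne0$ and every $v\in(v_{\rm pb},v_{\rm di}]$. The root of Eq. (7) is then the exact threshold against all GRPA modes.

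**(b)** Consider any coupling with $\mu>0$ at rest and $v_{\rm pb}<c_0$. Suppose that $\det\Gamma$ of the gas at rest has no zero with $q>0$ and $0\le\omega\le v_{\rm pb}q$. Then $\Gamma(\mathbf q,0)$ is positive definite for every $\mathbf q\ne0$, throughout a nonempty interval of velocities above $v_{\rm pb}$.

The hypothesis in (b) says that pair breaking alone sets the Landau velocity. It is supported by the numerical spectra of Ref. [3] at $1/k_{\rm F}a_s=-1,\,-0.5$ and $0$. We do not prove it here.

## IV. CONCLUSION

We have shown that the long-wavelength dynamical instability of a flowing Fermi superfluid with Landau damping is governed by the stiffness at fixed chemical potential. At $T=0$, its threshold is the unique zero of Eq. (7). The ordering $v_{\rm di}<\bar v$ and the closing of the window at $v_{\rm pb}=c_0$, both observed numerically in Ref. [8], follow from Eqs. (9) and (10). The collisionless spectrum, Eq. (23), differs from the hydrodynamic one, but its threshold satisfies the same condition as in Ref. [11].

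These results concern linear stability in the GRPA and do not include vortex nucleation or corrections beyond mean field. Stability of the whole window at all wavelengths is proved only for sufficiently weak coupling, and the proof gives no numerical value of $C_0$. At intermediate coupling $v_{\rm di}$ is the exact long-wavelength threshold, but we have not excluded a finite-wavelength instability in the upper part of the window.

## APPENDIX A: STATIC MATRIX IN THE BCS LIMIT

Put $k_0=\sqrt{2\tilde\mu}$, $\mathbf Q=k_0\mathbf q/2\Delta$ and $\mathbf S=k_0\mathbf v/\Delta$, and measure energies in units of $\Delta$. In the BCS limit at fixed $\mathbf Q$,

$$
\xi_\pm=\xi\pm\eta,\qquad \eta=\mathbf Q\cdot\hat{\mathbf k},\qquad \mathbf k_\pm\cdot\mathbf v=s=\mathbf S\cdot\hat{\mathbf k},\qquad w=0,\qquad S^2=\frac1{1-y^2}.
$$

We measure $\Gamma$ in units of $k_0/2\pi^2$ and show that, for $0\le y\le y_c$,

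$$
A>0,\qquad P-M^2/A\ge\tfrac4{15}\min(Q,\tfrac12)^4 . \tag{A1}
$$

The frequency integrals of $1/D$ and $z/D$ are $\Theta(E^2-s^2)/2E$ and $\frac12{\rm sgn}(s)\Theta(s^2-E^2)$. Those with denominator $D_+D_-$ are minus their divided differences in $E^2$. We write each divided difference as an average over $t\in[0,1]$ of the derivative at

$$
tE_+^2+(1-t)E_-^2=[\xi+(2t-1)\eta]^2+1+\ell^2\eta^2,\qquad \ell^2=4t(1-t).
$$

Integration over $\xi$ then gives $\Gamma=\int_0^1\Gamma_t\,dt$, with

$$
P_t=\ell^{-2}\hat P(\ell\mathbf Q),\qquad M_t=-\ell^{-1}\hat M(\ell\mathbf Q),\qquad A_t=\hat A(\ell\mathbf Q)+(1-\ell^2)P_t .
$$

Let an overline denote the average over $\hat{\mathbf k}$. Let $R=(s^2-\eta^2-1)^{-1/2}$ where the radicand is positive, and $R=0$ elsewhere. Then

$$
\hat A=1-\overline{|s|R},\qquad \hat M=\overline{\eta\,{\rm sgn}(s)R},\qquad
\hat P=\overline{\frac{\eta^2(1-|s|R)}{1+\eta^2}} .
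$$

The Schur complement is a minimum of functions linear in the matrix, so it is superadditive. Since $\int_0^1\ell^2dt=2/3$, it suffices to prove

$$
\hat A>0,\qquad \hat P-\hat M^2/\hat A\ge\tfrac25\min(Q,\tfrac12)^4 . \tag{A2}
$$

The term $\overline{\eta^2/(1+\eta^2)}$ increases with $Q$ and is at least $Q^2/3-Q^4/5$. This settles the case $R\equiv0$. Otherwise we must subtract at most $\mathcal L=\overline{\eta^2|s|R}+\hat M^2/\hat A$.

Define $\psi$ by $\tanh2\psi=2\mathbf S\cdot\mathbf Q/(S^2+Q^2)$, and put $c=\cosh\psi$, $h=\sinh\psi$. The vectors $c\mathbf S-h\mathbf Q$ and $c\mathbf Q-h\mathbf S$ are orthogonal. Call their lengths $\alpha$ and $\beta$, and take them along axes 3 and 1. Then

$$
s=c\alpha\hat k_3+h\beta\hat k_1,\qquad \eta=h\alpha\hat k_3+c\beta\hat k_1,\qquad
R^{-2}=\alpha^2-1-(\alpha^2+\beta^2)\hat k_1^2-\alpha^2\hat k_2^2,
$$

and

$$
\delta\equiv S^2-\alpha^2=Q^2-\beta^2=h^2(\alpha^2+\beta^2).
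$$

On the support of $R$, ${\rm sgn}\,s={\rm sgn}\,\hat k_3$, so terms odd in $\hat k_1$ cancel. The remaining averages are elementary integrals over an ellipse in the $(\hat k_1,\hat k_2)$ plane. With $\chi^2=(\alpha^2-1)/(\alpha^2+\beta^2)$ and $\zeta=c\chi$, they give

$$
\hat A=1-\zeta,\qquad \hat M=h\chi,\qquad
\overline{\eta^2|s|R}=\zeta\big[h^2+\tfrac13\chi^2(Q^2+4h^2\beta^2)\big].
$$

Since $\chi\le\zeta$, for $\zeta<1$ we have

$$
\mathcal L\le\frac{\zeta h^2}{1-\zeta}+\frac{\zeta^3\delta}{3}+\frac{\zeta}{3}\chi^2\beta^2(1+4h^2). \tag{A3}
$$

For $y\le y_c$ we have $y<0.26$ and $S^2-1<1/13$. Put $x=\delta/(S^2-1)\in[0,1)$, so that $\alpha^2=S^2(1-y^2x)$. Dropping $\beta^2$ from denominators gives

$$
\zeta\le\frac{y\sqrt{1-x}}{1-y^2x},\qquad h^2\le\frac{(1-y^2)\delta}{1-y^2x}.
$$

Because $2y^2<1/6$, we also have $\sqrt{1-x}\le1-x/2\le(1-x/3)(1-y^2x)^2$. Hence $\zeta\le y$, so $\hat A>0$. The first two terms of Eq. (A3) sum to at most

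$$
\delta\Big(1-\frac x3\Big)\Big[y(1+y)+\frac{y^3}{3}\Big]\le\frac\delta3\Big(1-\frac x3\Big).
$$

The last inequality is precisely $(1+y)^3\le2$, that is, $K\ge0$.

In the third term we use $\chi^2\beta^2\le\min(\beta^2,1)/13$ and $h^2<1/13$. Since $x\ge13\delta$, we arrive at

$$
\mathcal L\le\frac\delta3-\frac{13}{9}\delta^2+\frac{\min(\beta^2,1)}{100}.
$$

For $Q\ge1/2$, the Schur complement in Eq. (A2) exceeds $\frac1{12}-\frac1{80}-\frac1{39}-\frac1{100}>\frac1{40}$. For $Q\le1/2$, we use $Q^2=\delta+\beta^2$ and $Q^4\le\delta^2+\beta^2/2$. The Schur complement is then at least $\delta^2+\beta^2/5\ge\frac25Q^4$. This proves Eq. (A2), and hence Eq. (A1).

## APPENDIX B: STATIC MATRIX AT FINITE COUPLING

Suppose that (a) or (b) fails. Then there is a sequence of gapless states and wave vectors $\mathbf q\ne0$ at which $\Gamma(\mathbf q,0)$ is not positive definite. In case (a), $1/k_{\rm F}a_s\to-\infty$ with $K\ge0$. In case (b), the coupling is fixed and $v\downarrow v_{\rm pb}$.

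We pass to a subsequence on which $\hat{\mathbf q}$, $y$ and $Q\in[0,\infty]$ converge. In case (a), $\lim y\le y_c$ by Eq. (11) and the monotonicity of $K$. Constants $C,C'>0$ below are uniform along the sequence.

We have $k_0v\asymp\Delta$ and $\Delta\le Ck_0^2$. It follows that $q/v\asymp Q$ and $kv\le C\sqrt{\Delta E}$. Fix $b$ so that $kv\le\max(E,b\Delta)/4$ for all $\mathbf k$, and let $\mathcal B$ be the region $E_+,E_-\le b\Delta$. Outside $\mathcal B$ we have $|w|\le v(k_++k_-)\le\Sigma/2$, where $\Sigma=E_++E_-$.

### 1. A bound on Fermi-surface nesting

Let $e_\pm=\min_\sigma|\epsilon_{\mathbf k_\pm\sigma}|$, so that $L\le1/(e_++e_-)$. We claim that

$$
\int_{\mathcal B}d^3k\,\Big(\frac{\Delta}{e_++e_-}\Big)^{11/10}\le Ck_0\Delta\,\min(Q,Q^2)^{-1/5}. \tag{B1}
$$

The integrand is at most $\sum_\sigma(\Delta/|\epsilon_{\mathbf k_+\sigma}|)^{9/10}(\Delta/e_-)^{1/5}$. For each $\sigma$, parametrize $\mathbf k_+$ by $\epsilon=\epsilon_{\mathbf k_+\sigma}$, by $\xi_+=\Delta\sinh\vartheta$, and by its azimuth $\varphi$ about $\mathbf v$. Then $d^3k=d\epsilon\,d\xi_+d\varphi/v$ and $k_{+z}=(\epsilon-\sigma\Delta\cosh\vartheta)/v$.

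In $\mathcal B$ we have $e_-\ge|Y|/C\Delta$, where $Y=E_-^2-(\mathbf k_-\cdot\mathbf v)^2$. This is a trigonometric polynomial of degree two in $\varphi$, with mean

$$
(\xi_+-k_{+z}q_z+q^2/2)^2+\tfrac12q_\perp^2(2\xi_++k_0^2-k_{+z}^2)+\Delta^2-v^2(k_{+z}-q_z)^2 .
$$

The mean is a Laurent polynomial in $e^\vartheta$. Its $e^{\pm2\vartheta}$ coefficients are

$$
\frac{\Delta^2}{4v^2}\big(q_z^2-\tfrac12q_\perp^2\pm2\sigma vq_z\big).
$$

Treating $|q_z|\ge q/2$ and $|q_z|<q/2$ separately, we see that one of them has modulus at least $C'\Delta^2\min(Q,Q^2)$.

If a polynomial $\Pi$ of degree at most four has a coefficient of modulus $a$, then $\int|\Pi|^{-1/5}\le Ca^{-1/5}$ on a fixed interval or circle. This follows from factorization and Hölder's inequality. Applying it in $e^{i\varphi}$ and then in $e^\vartheta$, and finally integrating over $|\epsilon|\le C\Delta$, proves Eq. (B1). In particular, $\Gamma(\mathbf q,0)$ is finite.

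### 2. The case $Q\to\infty$

The gap equation and $\frac12\sum\mathbf m\mathbf m^{\rm T}=1$ give

$$
\Gamma\ge\int_{\mathbf k}\Big[\sum_\pm\frac{\Theta(E_\pm-|\mathbf k_\pm\cdot\mathbf v|)}{4E_\pm}-\max_{\sigma\sigma'}L\Big].
$$

The region $\mathcal B$ contributes at least $-Ck_0$, by Eq. (B1). So does the part of its complement where one of $\mathbf k_\pm$ lies in a pocket, since there $L\le C/\Delta$ on a volume at most $Ck_0\Delta$.

Elsewhere $L\le1/(\Sigma-|w|)$, and the integrand is at least

$$
\frac{(E_+-E_-)^2}{4E_+E_-\Sigma}-\frac{2qv}{\Sigma^2}.
$$

The second term integrates to at most $Ck_0$ in magnitude. For $q\le4k_0$ use $\int_{\mathbf k}E^{-2}\le Ck_0/\Delta$, and for $q>4k_0$ use $\Sigma\ge k^2+q^2/8$.

The first term is nonnegative, and is at least $1/12E_+$ when $|\xi_-|\ge3E_+$. At fixed $k_+$, the value $\xi_-$ is uniformly distributed over an interval of length $2k_+q$ as the direction varies. The condition therefore holds for at least half of all directions when $\xi_+>0$ and $b\Delta<E_+<k_0q/6$. Integration gives $\Gamma\ge k_0(C'\ln Q-C)>0$, a contradiction.

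### 3. The case $0<\lim Q<\infty$

In the variables $(\xi/\Delta,\hat{\mathbf k})$, the integrand of $\Gamma/k_0$ converges almost everywhere. It is uniformly integrable on $\mathcal B$ by Eq. (B1). Outside $\mathcal B$, Eqs. (13) and (14) bound it, including the Jacobian, by $C(E/\Delta)^{-3/2}$. Hence $\Gamma/k_0$ converges.

In case (a) the limit is positive definite by Eq. (A1). In case (b) it is the matrix of the gas at rest at frequency $-\mathbf q\cdot\mathbf v_{\rm pb}$. By Eq. (13), that matrix is positive definite at zero frequency. By hypothesis, it remains so for $|\omega|\le v_{\rm pb}q$. Both cases give a contradiction.

### 4. The case $Q\to0$

Suppose first that $y\to0$, which includes case (b). On each relevant sphere of fixed $k$, the intraband argument of the delta function in Eq. (15) is $E+\mathbf k\cdot\mathbf v$, or its counterpart for $\sigma=-$, plus a perturbation of $C^2$ norm $O(Q\Delta)$. It has only two critical points, both nondegenerate extrema. The angular integral of the delta function is therefore at most $C/\Delta$.

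By Eq. (3), only an interval of $\xi$ of length $O(\Delta\sqrt{y^2+Q})$ contributes. Thus the intraband weight $\int_{\mathbf k}L$ is $o(k_0)$. Pauli blocking of the interband terms also disappears with the pocket volume. The remaining terms of Eq. (14) give a positive limit for $A/k_0$, and

$$
F_0/n\to1-(v_{\rm pb}/c_0)^2\cos^2\theta>0,
$$

where the right side equals one in case (a). This is a contradiction.

Finally, suppose that $\lim y>0$ in case (a). The Fermi surface stays regular in the scaled variables. The intraband and Pauli-blocking terms are therefore jointly smooth in $Q$, $\theta$, $y$ and $v/k_0$, including at $v/k_0=0$. The $Q$ derivatives of the remaining terms obey the tail bound used above. Hence $A/k_0$ has a positive limit, and $F_0/n$ converges near $Q=0$ together with two $Q$ derivatives. By Eq. (A1), its limit is at least $\frac45Q^2$.

If this limit is positive at $Q=0$, we have a contradiction at once. If it vanishes there, its second derivative is positive. Then $\partial_Q^2F_0>0$ on a fixed neighborhood of $Q=0$, far enough along the sequence. Now $F_0$ is even in $Q$, and its value at $Q=0$ is $K\cos^2\theta+n_s\sin^2\theta\ge0$. Therefore $F_0>0$ for $Q\ne0$ in that neighborhood. This last contradiction proves (a) and (b).

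## References

[1] D. E. Miller *et al.*, Phys. Rev. Lett. **99**, 070402 (2007).

[2] L. D. Landau, J. Phys. USSR **5**, 71 (1941).

[3] R. Combescot, M. Yu. Kagan, and S. Stringari, Phys. Rev. A **74**, 042717 (2006).

[4] J. Bardeen, Rev. Mod. Phys. **34**, 667 (1962).

[5] D. Vollhardt and K. Maki, J. Low Temp. Phys. **31**, 457 (1978).

[6] L. Pisani, V. Piselli, and G. Calvanese Strinati, arXiv:2311.00540.

[7] V. Allard and N. Chamel, arXiv:2403.07766; arXiv:2506.10649.

[8] H. Yamamura and D. Yamamoto, arXiv:1403.5621.

[9] A. F. Andreev and L. A. Melnikovsky, JETP Lett. **78**, 574 (2003).

[10] L. Gavassino, arXiv:2507.19985.

[11] B. Goutéraux, E. Mefford, and F. Sottovia, arXiv:2212.10410.

[12] D. J. Thouless, Nucl. Phys. **21**, 225 (1960).

[13] J. H. Shapiro, *Composition Operators and Classical Function Theory* (Springer, New York, 1993), Chap. 5.
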